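\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Can the relativistic periselenium advance be separated from the classical perturbations of a lunar orbiter?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we construct a combination of the orbital elements of one lunar satellite, of arbitrary eccentricity and low inclination $i$, which retains the whole gravitoelectric periselenium advance. To first order in the perturbations, it cancels every divergence-free acceleration up to an explicit remainder of order $\sin^2 i$. Such accelerations include the lunar harmonics of all degrees and orders, the tides and, for a spherical satellite, the pressure of sunlight and of lunar radiation. The remainder is found in closed form for every zonal harmonic, and we prove that no other weighting of the same elements removes it for all such forces. For $a=3000$ km, $e=0.2$ and $i=2^\circ$, independent errors of $10^{-10}$ in the normalized zonal coefficients bias the periselenium by $450\%$ of the relativistic signal, and the combination by $1.2\%$. Second-order couplings are estimated, but not computed, at a few per cent. An actual test would also need orbits accurate to a centimetre or better.
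\end{abstract}

\section{Introduction}
According to General Relativity, the pericenter $\omega$ of a test body orbiting a mass $M$ undergoes a gravitoelectric advance. If the mass has angular momentum $J$, the node $\Omega$ and the pericenter also undergo the gravitomagnetic Lense--Thirring precessions. The secular rates are (Ciufolini and Wheeler, 1995)
\begin{equation}
\dot\omega_{\rm GE}=\frac{3n\mu}{c^2p},\qquad
\dot\Omega_{\rm GM}=\frac{2GJ}{c^2a^3\eta^3},\qquad
\dot\omega_{\rm GM}=-3\cos i\;\dot\Omega_{\rm GM}.
\label{gr}
\end{equation}
Here $\mu=GM$; $a$, $e$ and $i$ are the semimajor axis, eccentricity and inclination; and $n=\sqrt{\mu/a^3}$, $\eta=\sqrt{1-e^2}$, $p=a\eta^2$.

In the field of the Earth the gravitoelectric advance has been measured with LAGEOS II (Lucchesi and Peron, 2010). For the Moon, Iorio (2001) found two obstacles. The signal on the SELENE Main Orbiter was one or two orders of magnitude below the orbit accuracy. More seriously, the error $\delta J_2=9\times10^{-8}$ in the lunar oblateness produced a spurious precession about 650 times the relativistic one. Since then GRAIL has greatly improved the lunar field (Konopliv et al., 2013; Lemoine et al., 2013), and the relativistic acceleration is part of the model of its observables (Turyshev et al., 2013). We know of no measurement of the precession itself.

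The usual remedy, which Iorio (2001) mentions, is to combine several orbital residuals with constant coefficients (Ciufolini, 1996; Iorio et al., 2002; Iorio, 2019). With $N$ residuals this cancels $N-1$ chosen harmonics and leaves the others, together with the non-gravitational forces.

A cancellation at all degrees is known for infinitesimal eccentricity and inclination. In an axisymmetric Newtonian vacuum field the squares of the two epicyclic frequencies add up to twice the square of the orbital frequency (Klu\'zniak and Rosi\'nska, 2013; for the relativistic version see Vieira et al., 2017). Hence the apsidal and nodal precessions are opposite to first order. In planetary theory this is Herman's resonance, which belongs to a family of identities in the expansion of the averaged Newtonian potential (Abdullah and Albouy, 2001; Pinzari, 2016). These are the results closest to ours. At finite eccentricity, however, the sum of the two secular precessions no longer vanishes, and at high degree it is comparable with either of them.

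In this paper we obtain a relation which holds at any eccentricity and needs neither a potential nor axial symmetry. It rests on Gauss' flux theorem, applied to the surface which the orbit sweeps as it turns about the polar axis. We have not found this relation, or its use as a relativistic observable, in the literature.

The paper is arranged as follows. Section 2 defines the combination and gives its relativistic value. Section 3 proves the cancellation and its limits. Section 4 compares the signal with the remaining errors, and section 5 contains the conclusions.

\section{Relativistic effects on the orbit of an eccentric lunar satellite}
In a non-rotating selenocentric frame let $\ddot{\bv r}=-\mu\bv r/r^3+\bv A$ and $\bv v=\dot{\bv r}$. The osculating elements are referred to the plane normal to a fixed unit vector $\bv k$, with $0<e<1$ and $0<i<\pi/2$. We write $s=\sin i$, $\mathcal M$ and $\nu$ for the mean and true anomalies, and $u=\omega+\nu$. The angular momentum $\bv h=h\uv h$ and the eccentricity vector $\bv e$ obey
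\begin{equation}
\dot{\bv h}=\bv r\times\bv A,\qquad
\mu\dot{\bv e}=2(\bv v\cdot\bv A)\,\bv r-(\bv r\cdot\bv A)\,\bv v-(\bv r\cdot\bv v)\,\bv A .
\label{gauss}
\end{equation}
We put $\uv t=\uv h\times\uv r$ and $A_t=\bv A\cdot\uv t$, so that $\dot h=rA_t$.

Consider the quantity
\begin{equation}
Q=\cos\omega\,\bigl(\dot\omega+2\cos i\,\dot\Omega\bigr)+\sin\omega\,\frac{d}{dt}\ln\frac{e}{p\sin i}.
\label{Q}
\end{equation}
For any $\bv A$, and at every instant, it satisfies the exact identity
\begin{equation}
Q=-\frac{\bv A\cdot\bv V}{\mu e s}+\frac{2rA_t\sin u}{eh},\qquad
\bv V=(\bv k\times\bv r)\times\bv v .
\label{id}
\end{equation}

To prove it, let $\uv b_1$ point to the ascending node, let $\uv b_2=\uv h\times\uv b_1$, and denote the corresponding components by subscripts. Then $\bv k=\cos i\,\uv h+s\,\uv b_2$. Introduce its mirror image $\bv k^*=\cos i\,\uv h-s\,\uv b_2$. By eq.~(\ref{gauss}), $\mu\,\bv k^*\cdot\dot{\bv e}$ is the scalar product of $\bv A$ with
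\[
-2sr_2\bv v+sv_2\bv r-(\bv r\cdot\bv v)\bv k^* .
\]
Subtracting $\bv V=sv_2\bv r-(\bv r\cdot\bv v)\bv k$ from this vector leaves
\[
2s\bigl[(\bv r\cdot\bv v)\uv b_2-r_2\bv v\bigr]=2sv_1\,\uv h\times\bv r .
\]
Therefore
\begin{equation}
\mu\,\bv k^*\cdot\dot{\bv e}=\bv A\cdot\bv V+2sv_1\dot h,\qquad
v_1=-\frac{\mu}{h}(\sin u+e\sin\omega).
\label{step1}
\end{equation}
On the other hand, the direction of $\bv e$ turns with angular velocity $\dot\Omega\,\bv k+(di/dt)\,\uv b_1+\dot\omega\,\uv h$. Hence
\[
\uv b_2\cdot\dot{\bv e}=\dot e\sin\omega+e\cos\omega\,(\dot\omega+\cos i\,\dot\Omega),\qquad
\uv h\cdot\dot{\bv e}=e\Bigl(\sin\omega\,\frac{di}{dt}-s\cos\omega\,\dot\Omega\Bigr),
\]
and so
\begin{equation}
\bv k^*\cdot\dot{\bv e}=-es\Bigl[\cos\omega\,(\dot\omega+2\cos i\,\dot\Omega)+\sin\omega\,\frac{d}{dt}\ln\frac es\Bigr].
\label{step2}
\end{equation}
Eqs.~(\ref{step1})--(\ref{step2}) and $2\dot h/h=\dot p/p$ give eq.~(\ref{id}).

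The proposed observable is the secular part of $2Q\cos\omega$,
\begin{equation}
\Sigma=\av{(1+\cos2\omega)\bigl(\dot\omega+2\cos i\,\dot\Omega\bigr)+\sin2\omega\,\frac{d}{dt}\ln\frac{e}{p\sin i}} .
\label{Sigma}
\end{equation}
As usual in first-order satellite theory (Kaula, 1966), the brackets denote the average over $\mathcal M$, $\omega$, $\Omega$ and any explicit time dependence, at fixed $a$, $e$ and $i$. This equals the long-time average along the precessing ellipse when the frequencies which occur in the perturbation are not commensurable. In practice $\Sigma$ is formed with observed-minus-modelled rates. Since eq.~(\ref{id}) is linear, $\bv A$ is then the part of the force missing from the model.

The relativistic accelerations cause no secular change in $e$, $p$ or $i$. With $\bv k$ along the spin of the primary, eq.~(\ref{gr}) gives
\begin{equation}
\Sigma_{\rm GR}=\dot\omega_{\rm GE}-\cos i\,\dot\Omega_{\rm GM}+2\cos i\,\dot\Omega_{\rm dS}.
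\label{SGR}
\end{equation}
We have added the de Sitter precession of the selenocentric frame, $\dot\Omega_{\rm dS}\simeq19.5$ mas yr$^{-1}$. This effect has been verified by lunar laser ranging at the $0.1\%$ level (Hofmann and M\"uller, 2018) and can be subtracted. The gravitoelectric advance thus enters with unit coefficient.

As an example we take the orbit of Tab.~1, which has the semimajor axis of SELENE's Rstar, with $\bv k$ at the pole of the ecliptic. The lunar oblateness makes the orbit regress about the spin axis at the rate
\[
w_J=\tfrac32nJ_2(R/p)^2=4.7\times10^{-8}\ {\rm s}^{-1}.
\]
The Earth, of mass $M_\oplus$ and at distance $d$, makes it regress about the normal to the Moon's orbit at the rate
\[
w_\oplus=\frac{3GM_\oplus}{4nd^3}\,\frac{1+3e^2/2}{\eta}=1.3\times10^{-8}\ {\rm s}^{-1}.
\]
These two axes lie on opposite sides of $\bv k$, at $1.54^\circ$ and $5.15^\circ$, and $1.54\,w_J\simeq5.15\,w_\oplus$. The orbit therefore precesses about an axis only about $0.1^\circ$ from $\bv k$, and $i$ stays nearly constant. The node circulates in 3.3 years and $\omega$ in 1.6 years. The relativistic signals are listed in Tab.~2.

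\begin{table}[ht]
\caption{Orbital and lunar parameters. The lunar values are those of Iorio (2001).}
\begin{center}
\begin{tabular}{lll}
\hline
Parameter & Value & Units\\ \hline
$a$ & 3000 & km\\
$e$ & 0.2 & --\\
$i$ & 2 & deg\\
$n$ & $4.26\times10^{-4}$ & s$^{-1}$\\
$\mu$ & $4.9\times10^{12}$ & m$^3$ s$^{-2}$\\
$R$, lunar radius & 1738 & km\\
$J_2$ & $2.034\times10^{-4}$ & --\\
$GJ/c^2$ & 171 & m$^3$ s$^{-1}$\\
$\alpha$, lunar angular velocity & $2.66\times10^{-6}$ & s$^{-1}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Relativistic contributions to $\Sigma$.}
\begin{center}
\begin{tabular}{lll}
\hline
Effect & rad s$^{-1}$ & mas yr$^{-1}$\\ \hline
Gravitoelectric & $2.42\times10^{-14}$ & 157\\
De Sitter & $6.0\times10^{-15}$ & 39\\
Gravitomagnetic & $-1.3\times10^{-17}$ & $-0.09$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{The cancellation of the classical perturbations}
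Let $\rho$, $\phi$, $z$ be cylindrical coordinates about $\bv k$. The satellite stays in the ring
\[
D=\{a(1-e)\le r\le a(1+e),\ |z|\le rs\}.
\]
Suppose that $\bv A(\bv r,t)$ is independent of the velocity and continuously differentiable, and that $\nabla\cdot\bv A=0$ in $D$. Denote by $\bar A_\rho$, $\bar A_\phi$, $\bar A_z$ the averages of its components over $\phi$, and put
\[
S=\bar A_z-z\bar A_\rho/\rho,\qquad \Lambda=\sup_D\bigl|(\partial S/\partial z)_r\bigr| .
\]
Our main result is that, for every eccentricity,
\begin{equation}
\Sigma=\frac{4s}{eh}\av{rS\cos\nu\,\sin u\cos^2u},\qquad
|\Sigma|\le\frac{1+3e^2/2}{2en\eta}\,\Lambda\sin^2 i .
\label{main}
\end{equation}

It is enough to prove this at each fixed $t$. A change of $\Omega$ rotates $\bv r$, $\bv V$ and $\uv t$ rigidly about $\bv k$, so the average over $\Omega$ replaces $\bv A$ by $\bar{\bv A}$ in eq.~(\ref{id}). The averaged field satisfies $\partial_\rho(\rho\bar A_\rho)+\partial_z(\rho\bar A_z)=0$ on the meridian section of $D$, which is simply connected. Hence there is a single-valued function $\Psi(\rho,z)$ with $\rho\bar A_\rho=\partial_z\Psi$ and $\rho\bar A_z=-\partial_\rho\Psi$. Since $\bv V=\rho(\dot z\,\hat{\boldsymbol\rho}-\dot\rho\,\bv k)$, along the ellipse we have
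\begin{equation}
\bar{\bv A}\cdot\bv V=\dot z\,\partial_z\Psi+\dot\rho\,\partial_\rho\Psi=n\frac{\partial\Psi}{\partial\mathcal M}.
\label{flux}
\end{equation}
The first term of eq.~(\ref{id}) therefore averages to zero over $\mathcal M$, for each value of $\omega$. Geometrically, $\bv V\,d\Omega\,d\mathcal M/n$ is the area element of the closed surface swept by the ellipse, and the flux of $\bv A$ through that surface vanishes. We are left with
\begin{equation}
\Sigma=\frac{4}{eh}\av{r\bar A_t\sin u\cos\omega}.
\label{rem}
\end{equation}
Now take $\mathcal M$ and $u$ as independent angles. We have
\[
\bar{\bv A}=\frac{\bar A_\rho}{\rho}\,\bv r+S\,\bv k+\frac{\bar A_\phi}{\rho}\,\bv k\times\bv r,\qquad
\bar A_t=sS\cos u+\frac{r\bar A_\phi}{\rho}\cos i ,
\]
where the coefficients depend only on $r$ and $z=rs\sin u$. In $\cos\omega=\cos u\cos\nu+\sin u\sin\nu$ the second term is odd in $\mathcal M$ and drops out. The contribution of $\bar A_\phi$ is then odd under $u\to\pi-u$ and drops out too. This proves the equality in eq.~(\ref{main}). Only the part of $S$ which is odd in $z$ contributes, and its size is at most $\Lambda rs|\sin u|$. The inequality follows from $\av{\sin^2u\cos^2u}=1/8$, $\av{r^2}=a^2(1+3e^2/2)$ and $h=na^2\eta$.

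The meaning is simplest for an axisymmetric potential which is even in $z$. Then $A_t=O(s^2)$, and the orbit average of $Q$ tends to zero with $i$ for each $\omega$. At $\omega=0$ this says that the precessions of the longitude of pericenter $\varpi=\omega+\Omega$ and of the node are opposite, whatever the eccentricity. Herman's relation is the limit $e\to0$.

For the same reason $\omega+2\Omega$ is nearly stationary. This would spoil the averaging for a force pattern of non-zero even azimuthal order at rest in inertial space. The patterns due to the Moon, the Earth and the Sun rotate about $\bv k$, and for them only the longitude of the node relative to the pattern has to circulate.

Every Newtonian field whose sources lie outside $D$ is divergence-free there. Eq.~(\ref{main}) thus covers the static lunar field, the solid tides and the attractions of the Earth and the Sun. Harmonics of non-zero order about $\bv k$ give exactly zero. For the zonal harmonic of degree $\ell\ge2$ we have $\bv A=\nabla U_\ell$, with
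\[
U_\ell=-\mu J_\ell R^\ell r^{-\ell-1}P_\ell(s\sin u),
\]
and $rA_t=\partial U_\ell/\partial u$ at fixed $r$. An integration by parts turns eq.~(\ref{rem}) into
\[
\Sigma_\ell=\frac{4\mu J_\ell R^\ell}{eh}\av{r^{-\ell-1}\cos\nu}\av{P_\ell(s\sin u)\cos2u}.
\]
Define
\begin{equation}
K_j=\frac1{2\pi}\int_0^{2\pi}(1+e\cos\nu)^j\sin^2\nu\,d\nu
=\sum_{m\ge0}\binom{j}{2m}\frac{(2m-1)!!}{(2m+2)!!}\,e^{2m}.
\label{K}
\end{equation}
With $d\mathcal M=r^2d\nu/(a^2\eta)$, another integration by parts gives
\[
\av{r^{-\ell-1}\cos\nu}=\frac{(\ell-1)\,eK_{\ell-2}}{a^2\eta\,p^{\ell-1}}.
\]
The addition theorem and $P_\ell''(0)=-\ell(\ell+1)P_\ell(0)$ give
\[
\av{P_\ell(s\sin u)\cos2u}=-\frac{(\ell-2)!}{(\ell+2)!}P_\ell^2(0)P_\ell^2(\cos i)
=\frac{s^2P_\ell(0)P_\ell''(\cos i)}{(\ell-1)(\ell+2)},
\]
where $P_\ell^2$ is the associated function of order two. Hence, exactly in $e$ and $i$,
\begin{equation}
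\Sigma_\ell=\frac{4nJ_\ell}{\ell+2}\left(\frac Rp\right)^{\ell}K_{\ell-2}\,P_\ell(0)\,P_\ell''(\cos i)\,\sin^2 i .
\label{Sl}
\end{equation}
All the odd zonals cancel exactly, since $P_\ell(0)=0$ for them. For $\ell=2$ we find $\Sigma_2=-\frac34nJ_2(R/p)^2s^2$, in agreement with the classical rates of $\omega$ and $\Omega$. The variant $\Sigma-s^2\av{\dot\Omega}/(2\cos i)$ removes this term as well, without changing the gravitoelectric signal.

The same harmonic advances the periselenium of an equatorial orbit at the rate $-(h/\mu e)\av{A_r\cos\nu}$, that is
\begin{equation}
\dot\varpi_\ell=-\ell(\ell+1)\,nJ_\ell\left(\frac Rp\right)^\ell K_{\ell-1}P_\ell(0).
\label{wl}
\end{equation}
By eq.~(\ref{K}), $K_j$ does not decrease with $j$. Moreover $|P_\ell''(\cos i)|\le P_\ell''(1)=(\ell-1)\ell(\ell+1)(\ell+2)/8$. Therefore, for every degree and every eccentricity,
\begin{equation}
|\Sigma_\ell|\le\frac{\ell-1}{2}\,\sin^2i\;|\dot\varpi_\ell| .
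\label{supp}
\end{equation}

For comparison, consider the constant-coefficient combination $\Sigma^0=\av{\dot\omega+2\cos i\,\dot\Omega}$ suggested by Herman's relation. Let $L_j$ be the mean of $(1+e\cos\nu)^j$ over $\nu$. The standard secular rates (Kaula, 1966) give
\begin{equation}
\Sigma^0_\ell=\dot\varpi_\ell\left[P_\ell(\cos i)-\frac{L_{\ell-1}\cos i\,P_\ell'(\cos i)}{\ell(\ell+1)K_{\ell-1}}\right].
\label{S0}
\end{equation}
For small $\ell e$ and $\ell s$ the bracket is $-(\ell-1)[(\ell-2)e^2+(\ell+2)s^2]/8$. The weights in eq.~(\ref{Sigma}) thus eliminate the term which survives at $i=0$, and they make the remaining factor linear instead of quadratic in the degree.

Radiation pressure is covered as well. A sphere with isotropic optical properties, in radiation of intensity $I(\bv r,\uv n)$, has an acceleration proportional to $\int I\,\uv n\,d^2\uv n$ at each wavelength. In vacuum, neglecting light-time and velocity-dependent corrections, $\uv n\cdot\nabla I=0$ and so $\nabla\cdot\bv A=0$. This is the observation behind the optical Earnshaw theorem of Ashkin and Gordon (1983). Eq.~(\ref{main}) therefore holds for sunlight with its eclipses, and for any distribution of lunar albedo and infrared emission.

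As an illustration, let parallel sunlight in the reference plane give an acceleration $F$ outside a cylindrical shadow. Only the azimuthal average enters the proof, and for $|z|<R$ it is the smooth field
\[
\bar A_\rho=-\frac{F\sqrt{R^2-z^2}}{\pi\rho},\qquad\bar A_z=0 .
\]
To lowest order in $s$ we have $S=FRz/(\pi r^2)$. Using $\av{\cos\nu}=-e$ and $\av{r^{-1}\cos\nu}=-e/[a(1+\eta)]$, we obtain
\begin{equation}
\dot\varpi_{\rm ecl}=-\frac{FR\,\eta}{\pi na^2(1+\eta)},\qquad
\Sigma_{\rm ecl}=-\frac{FR}{2\pi h}\sin^2i .
\label{ecl}
\end{equation}

It remains to ask whether other weights could eliminate the remainder altogether. They cannot. Fix $0<e<1$ and $0<i<\pi/2$, and let $W$ be the average of any linear combination of the rates of $a$, $e$, $i$, $\Omega$ and $\omega$ whose coefficients are bounded functions of $\omega$. We show that if $W$ vanishes for all divergence-free forces, then it also vanishes for the gravitoelectric advance.

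Write $W=\langle\bv q\cdot\dot{\bv e}+\bv g\cdot\dot{\bv h}\rangle$, where $\bv q$ lies in the orbital plane and the components of $\bv q$ and $\bv g$ along $\uv b_1$, $\uv b_2$, $\uv h$ depend on $\omega$. Put $\beta_1=2\av{q_1\sin\omega}$ and $\beta_2=2\av{q_2\cos\omega}$. The gravitoelectric advance contributes $\frac12e(\beta_2-\beta_1)\dot\omega_{\rm GE}$ to $W$.

Let $\zeta=z/r$ and $x=(p/r-1)/e$, so that $\zeta=s\sin u$ and $x=\cos\nu$ on the orbit. For any smooth $\psi(x)$ and $\chi(\zeta)$ the field
\[
\bv A=\frac{\psi\chi'}{r^2}\,\uv r+\frac{p\,\psi'\chi}{er^3(1-\zeta^2)}\,(\bv k-\zeta\uv r)
\]
is divergence-free in $D$. Inserting it in eq.~(\ref{gauss}) shows that $W$ equals $h/(\mu a^2\eta)$ times the mean, uniform in $\nu$ and $u$, of
\begin{equation}
-(\bv q\cdot\uv t)\,\psi\chi'+\frac{\psi'\chi}{1-\zeta^2}\left[\frac{2s}{e}(\bv q\cdot\uv r)\cos u+Z\right],
\label{test}
\end{equation}
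where
\[
Z=s\cos u\,(2\cos\nu\;\bv q\cdot\uv r-\sin\nu\;\bv q\cdot\uv t)+\frac he\,\bv g\cdot(\uv r\times\bv k).
\]
Take $\chi$ odd. The shift $u\to u+\pi$ at fixed $\nu$ shows that only the part of $\bv q$ which is odd under $\omega\to\omega+\pi$, and the part of $\bv g$ which is even, contribute. We keep only these parts.

First choose $\psi=x^2/2$ and $\chi=\zeta(1-\zeta^2)$. The first term of eq.~(\ref{test}) and the term in $Z$ change sign under $\nu\to\nu+\pi$ at fixed $u$. The remaining term has mean $s^2(\beta_1+\beta_2)/(8e)$, so $\beta_1+\beta_2=0$.

Next choose $\psi=x$ and $\chi=(\zeta/s)^N$ with $N$ odd. The second term of eq.~(\ref{test}) is bounded uniformly in $N$, while the first has mean
\[
\frac{N}{2s}\av{(\beta_1\sin^2u-\beta_2\cos^2u)\sin^{N-1}u}
=\frac{\beta_1}{s}\sqrt{\frac{N}{2\pi}}+O(N^{-1/2}).
\]
Hence $\beta_1=0$. Then $\beta_2=0$ also, and the relativistic signal is lost.

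\section{The confrontation with the systematic errors and the orbit accuracy}
As a benchmark we assign an independent error of $10^{-10}$ to every normalized zonal coefficient, so that $\delta J_\ell=10^{-10}\sqrt{2\ell+1}$. For $\ell=2$ this is 400 times smaller than the error used by Iorio (2001), whereas GRAIL improved the lunar spectrum by up to about four orders of magnitude (Konopliv et al., 2013). The benchmark is not taken from a particular covariance matrix, and the biases scale linearly with it. The tilt of the lunar equator multiplies each secular zonal term by $P_\ell(\cos1.54^\circ)$, which can only reduce it and which we ignore. Tab.~3 follows from eqs.~(\ref{Sl}), (\ref{wl}) and (\ref{S0}).

\begin{table}[ht]
\caption{First-order secular biases for the orbit of Tab.~1, in absolute value and in units of $\dot\omega_{\rm GE}$.}
\begin{center}
\begin{tabular}{llll}
\hline
Degree & $\dot\varpi$ alone & $\Sigma^0$ & $\Sigma$\\ \hline
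2 & 2.2 & $1.3\times10^{-3}$ & $1.3\times10^{-3}$\\
4 & 2.7 & 0.086 & $4.8\times10^{-3}$\\
6 & 2.2 & 0.22 & $6.5\times10^{-3}$\\
8 & 1.5 & 0.29 & $6.1\times10^{-3}$\\
10 & 0.97 & 0.30 & $4.9\times10^{-3}$\\
12 & 0.59 & 0.26 & $3.6\times10^{-3}$\\
$\ge14$, in quadrature & 0.42 & 0.27 & $3\times10^{-3}$\\ \hline
All, in quadrature & 4.5 & 0.61 & $1.2\times10^{-2}$\\ \hline
\end{tabular}
\end{center}
\end{table}

The bias of $\Sigma$ is about 370 times smaller than that of the periselenium and 50 times smaller than that of $\Sigma^0$. If the errors are added in absolute value, it is $3.4\%$. Even the old error $\delta J_2=9\times10^{-8}$, which on this orbit would shift the periselenium by $870\,\dot\omega_{\rm GE}$, shifts $\Sigma$ by only $0.53\,\dot\omega_{\rm GE}$. It does not affect the variant given after eq.~(\ref{Sl}).

For a dense sphere with $F=1.3\times10^{-9}$ m s$^{-2}$, eq.~(\ref{ecl}) shows that the eclipses make the periselenium regress at $3.8\,\dot\omega_{\rm GE}$. Their whole secular contribution to $\Sigma$, before any modelling, is $0.5\%$ of the signal.

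The remaining figures in this section are order-of-magnitude estimates, and no mission simulation has been performed. Three kinds of effect lie outside eq.~(\ref{main}).

First, a finite data span leaves periodic terms. Their frequencies are known, and they must be fitted and removed. The slowest important ones have periods of a few years, so the mission should cover at least two nodal cycles.

Second, the mismodelled forces couple at second order with the modelled ones. The Earth modulates the orbit at the frequencies at which the tesseral harmonics act, by a fraction of order $\alpha/n=6\times10^{-3}$. Multiplying the uncombined bias of Tab.~3 by this fraction suggests an error of about $3\%$ for our benchmark. We have not computed these terms, and they may exceed the first-order remainder.

Third, thermal recoil and the radiation force on an anisotropic body are not divergence-free fields. By eq.~(\ref{id}), an out-of-plane acceleration $A_1\sin u$ biases $\Sigma$ by about $A_1/(2nas)$. This is $1\%$ of the signal for $A_1=2\times10^{-14}$ m s$^{-2}$. Such forces would have to be modelled to this level, or suppressed by a drag-free design.

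Finally we consider the orbit accuracy. Suppose that $N$ evenly spaced arcs yield $ai$ and $as\Omega$ with independent errors $\sigma$. For equal position errors, the in-plane elements contribute less by a factor $s/e$. Integrating eq.~(\ref{Sigma}) by parts in time and neglecting the end terms, the dominant error is the mean over the arcs of $2\dot\omega\,(\delta\Omega\sin2\omega+\delta i\cot i\cos2\omega)$. Its standard deviation is
\begin{equation}
\delta\Sigma\simeq\frac{2\dot\omega\,\sigma}{a\sin i\,\sqrt N}.
\label{noise}
\end{equation}
With $\dot\omega=1.2\times10^{-7}$ s$^{-1}$ and weekly arcs over 6.6 years, this is $0.5\%$ of the signal per millimetre of $\sigma$. It is about 15 times the noise of a linear fit for $\Sigma^0$, which is the price of the variable weights. A $10\%$ test needs $\sigma\simeq2$ cm, so the metre-level orbits considered by Iorio (2001) remain insufficient. Millimetre ranging is being pursued for reflectors on the lunar surface (Bargiacchi et al., 2026), but to our knowledge orbits of the required accuracy have not yet been obtained for a lunar satellite.

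\section{Conclusions}
The gravitoelectric periselenium advance can be separated from the main classical perturbations with a single satellite. The combination of eq.~(\ref{Sigma}) retains it in full. At first order and for any eccentricity, it cancels all the gravitational harmonics, the tides and the radiation pressure on a sphere, up to the remainder of eq.~(\ref{main}). The tesseral and odd zonal terms cancel exactly, and the even zonal of degree $\ell$ is multiplied by at most $\frac12(\ell-1)\sin^2i$. At non-zero inclination, no weighting of the five elements cancels all divergence-free forces and keeps the signal.

For the orbit and benchmark considered, the first-order error due to the lunar field falls from 4.5 times the signal to $1.2\%$ of it. The gravity field, which was the larger of the two obstacles found in 2001, then appears compatible with a test at the level of a few per cent. To establish that accuracy one must still compute the second-order couplings, control the thermal forces and achieve sub-centimetre orbit determination. The lunar Lense--Thirring effect remains out of reach.

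\end{document}
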